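# The recurrence of chemical properties in Schrödinger theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that in the many-electron Schrödinger theory, at any fixed positive temperature, the infinite periodic table consists of finitely many groups up to any prescribed accuracy. More precisely, for molecules of bounded size the atomic numbers fall into finitely many classes, such that replacing each atom by any other atom of its class changes the binding free energy and the quantum state of the valence electrons by at most $\varepsilon$. In particular, there is a compact space of finite and infinite atoms on which these quantities are continuous. No restriction is placed on any of the nuclear charges.

**Contents**

1. Introduction and main results
2. Conventions and basic prerequisites
3. Thomas-Fermi theory and the atomic core
4. The semiclassical estimates
5. Main estimate
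6. The region close to the nucleus: proof of Lemma 5.2
7. The correlation estimates
8. Proof of the iterative step Lemma 5.3
9. The multipole estimates
10. Separating the cores from the valence region
11. Proving the main results Theorems 1.3 and 1.4

## 1. Introduction and main results

The periodic table records two facts. The first is that the outer properties of atoms, such as their radii and ionization energies, stay within fixed bounds as the atomic number grows. The second is that chemical properties *recur*: one element can stand in for another, with many more electrons, in a great variety of compounds. Neither fact is apparent from the Schrödinger equation. An atom of nuclear charge $Z$ has an energy of order $Z^{7/3}$, while chemistry concerns energy differences of order one.

The first fact, extended to arbitrarily large $Z$, is the ionization conjecture (see [16]). It was proved by Benguria and Lieb [1] in Thomas-Fermi-von Weizsäcker theory and by Solovej in reduced Hartree-Fock theory [17] and in Hartree-Fock theory [18]. Recently OpenAI [14] proved it for ground states in the full Schrödinger theory.

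Much less is known about the second fact. Bjerg and Solovej [2] formulated it as the existence of limits, called infinite atoms, along sequences of atomic numbers. They found these limits for the one-particle operator with the Thomas-Fermi (TF) potential, where convergence holds exactly when a certain multiple of $Z^{1/3}$ converges modulo one. Numerical evidence in density functional models is given in [3]. The large $Z$ behavior of molecules is the subject of a conjecture in [19] and has been studied in mean field models in [5], [15]. We know of no earlier result on the recurrence of molecular properties for the many-electron Hamiltonian. The purpose of this paper is to prove one.

We use atomic units and two spin states. We fix a temperature $T=1/\beta>0$, a core radius $0<a\le1$, and integers $M\ge1$ and $L\ge3$. The open ball with center $x$ and radius $r$ is $B(x,r)$, and $B(r)=B(0,r)$.

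**Definition 1.1 (Geometries).** A *geometry* $\mathfrak g=(\Omega,R_1,\dots,R_M,q)$ consists of an open set $\Omega\subset B(L)$, points $R_j$ with $B(R_j,3a)\subset\Omega$ and $|R_j-R_k|\ge10a$ for $j\ne k$, and an integer net charge $q$ with $|q|\le L$.

For atomic numbers $\mathbf Z=(Z_1,\dots,Z_M)\in\mathbb N^M$ with $N=\sum Z_j-q\ge0$ we consider
$$
H=\sum_{i=1}^N\Big(-\tfrac12\Delta_i-\sum_{j=1}^M\frac{Z_j}{|x_i-R_j|}\Big)+\sum_{i<k}\frac1{|x_i-x_k|}+\sum_{j<k}\frac{Z_jZ_k}{|R_j-R_k|}
$$
on $\bigwedge^NL^2(\Omega;\mathbb C^2)$, with Dirichlet boundary conditions. The container $\Omega$ makes the partition function finite.

**Definition 1.2 (Binding free energy and valence state).** Let $F_{\rm at}(Z)$ be the free energy of the neutral atom at the center of $B(3)$. The *binding free energy* is
$$
F_{\rm b}(\mathbf Z,\mathfrak g)=-T\log\operatorname{Tr}e^{-\beta H}-\sum_jF_{\rm at}(Z_j).
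$$
The *valence state* $\Gamma(\mathbf Z,\mathfrak g)$ is the reduction of the Gibbs state of $H$ to the Fock space of $\Omega_0=\Omega\setminus\bigcup_j\overline{B(R_j,a)}$.

The valence state determines the statistics of every measurement made outside the balls $B(R_j,a)$, and $a$ may be as small as we like. Our main result is the following.

**Theorem 1.3 (Finitely many groups).** *The function $F_{\rm b}$ is bounded uniformly in $\mathbf Z$ and $\mathfrak g$. For every $\varepsilon>0$ there is a partition of $\mathbb N$ into finitely many classes, depending only on $\varepsilon,T,a,L,M$, with the following property. If $Z_j$ and $Z_j'$ are in the same class for each $j$, then*
$$
|F_{\rm b}(\mathbf Z,\mathfrak g)-F_{\rm b}(\mathbf Z',\mathfrak g)|\le\varepsilon,\qquad
\operatorname{Tr}|\Gamma(\mathbf Z,\mathfrak g)-\Gamma(\mathbf Z',\mathfrak g)|\le\varepsilon
$$
*for all geometries $\mathfrak g$ for which these quantities are defined.*

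The existence of the classes does not follow from boundedness, as the function $\delta_{Z_1,Z_2}$ shows. The point is that two elements of one class are interchangeable whatever their partners are, however heavy.

The second main theorem gives a meaning to molecules made of infinite atoms.

**Theorem 1.4 (Infinite atoms).** *For each $T>0$ there is a compact metric space $\mathbb A$, in which $\mathbb N$ is a dense set of isolated points, such that for all $a,L,M$ and all geometries, $F_{\rm b}(\cdot,\mathfrak g)$ and $\Gamma(\cdot,\mathfrak g)$ extend continuously to $\mathbb A^M\setminus\mathbb N^M$. For $\Gamma$ the continuity is in trace norm.*

Thus every infinite set of elements contains a sequence along which all molecules built from its members converge, regardless of the relative rates at which the charges grow.

*Remark 1.5.* These theorems do not give the whole periodic law. We do not identify the classes in terms of $Z^{1/3}$, and we do not show that there is more than one infinite atom. Nor do we treat $T=0$. We have no uniform bound on the entropy of an atomic core, so the limits $T\to0$ and $Z\to\infty$ cannot simply be exchanged.

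The proof cuts the molecule into $M$ cores and a valence region and expands the partition function in the couplings between them. Each term of the expansion factorizes, and this produces the classes. The difficulty is to obtain convergence uniformly in $\mathbf Z$. The worst coupling is that between the rapidly fluctuating dipole moments of two heavy cores. To control it we show that TF theory describes the region $|x|>r$ of a core with an energy error $r^{-\omega}$, where $\omega<6$. The TF energy of that region is of order $r^{-7}$, and the exponent $6$ given by ordinary coherent states would just fail to suffice.

This screening estimate is proved by an iteration in $r$, following the strategy of [17], [18]. As in [14], we prove estimates for all states in terms of their excess energy and apply them after noisy observations. The iterative step itself is different. We replace a small fraction of the outer electrons by a fresh Fermi gas and conclude with Hardy's inequality. No result of [14] is used.

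Sections 2–4 contain the prerequisites. The screening estimate is stated in Section 5 and proved in Sections 6–8. In Section 9 it is converted into a bound on multipole moments in imaginary time. Section 10 treats molecules, and the main theorems are proved in Section 11.

## 2. Conventions and basic prerequisites

Constants $C,c>0$ depend at most on $T,a,L,M$.

A *state* $\sigma$ is a density operator on a fermionic Fock space which commutes with the particle number $\mathcal N$ and has finite energy. We write $\sigma(A)$ for expectations, $S(\sigma)$ for the entropy, and $\gamma_\sigma,\rho_\sigma$ for the one-particle density matrix and the density. The kinetic energy is $\mathcal T=d\Gamma(-\frac12\Delta)$, where $-\Delta$ always denotes the quadratic form $\int|\nabla\cdot|^2$. We put
$$
n(f)=\sum_if(x_i),\qquad D(f,g)=\tfrac12\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy,\qquad D(f)=D(f,f).
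$$
For a Hamiltonian $K$ let $F(K)=-T\log\operatorname{Tr}e^{-\beta K}$. The Gibbs variational principle says that the *excess free energy* is nonnegative:
$$
\mathcal F_K(\sigma):=\sigma(K)-TS(\sigma)-F(K)\ge0.\tag{2.1}
$$

We use Hardy's inequality, for $u\in\dot H^1(\mathbb R^3)$ and $r\ge0$, and its dual:
$$
\int_{|x|>r}\frac{u^2}{|x|^2}\le4\int_{|x|>r}|\nabla u|^2,\qquad D(f)\le C\int|x|^2f^2.\tag{2.2}
$$
The Lieb-Oxford inequality [11] states that any random finite configuration of points with density $\rho$ satisfies
$$
\mathbb E\sum_{i<k}|x_i-x_k|^{-1}\ge D(\rho)-C\int\rho^{4/3}.\tag{2.3}
$$
The number of points may be random; see [8]. For states on $B(a)$ without boundary conditions we have
$$
\int\rho_\sigma^{5/3}\le C\sigma(\mathcal T+\mathcal N),\qquad TS(\sigma)\le\epsilon\,\sigma(\mathcal T)+C\epsilon^{-3/2}\quad(0<\epsilon\le1).\tag{2.4}
$$
The first is the Lieb-Thirring inequality [13], combined with an extension operator. The second is (2.1) for $K=\epsilon\mathcal T$.

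**Lemma 2.1 (Measurements).** *Let $\Theta_k$ be real symmetric Lipschitz functions of the positions with $\sum\Theta_k^2=1$, and assume that $K-\mathcal T$ commutes with them. Put $p_k=\sigma(\Theta_k^2)$ and $\sigma_k=\Theta_k\sigma\Theta_k/p_k$. Then $\rho_\sigma=\sum p_k\rho_{\sigma_k}$ and*
$$
\sum p_k\mathcal F_K(\sigma_k)\le\mathcal F_K(\sigma)+\tfrac12\sum\sigma(|\nabla\Theta_k|^2)-T\sum p_k\log p_k.\tag{2.5}
$$

*Proof.* The energy is given by the IMS formula. For the entropy write $\sigma=\sum\sigma^{1/2}\Theta_k^2\sigma^{1/2}$. The $k$-th term has the same nonzero spectrum as $p_k\sigma_k$. Now use the standard inequality
$$
S\Big(\sum p_k\tau_k\Big)\le\sum p_kS(\tau_k)-\sum p_k\log p_k.\qquad\square\tag{2.6}
$$

We call the last two terms in (2.5) the *cost* of the measurement.

Let $\vartheta^2$ be the threefold convolution of the indicator function of $[-\frac12,\frac12]$. Then $\vartheta\ge0$ is Lipschitz, $\sum_{k\in\mathbb Z}\vartheta(t-k)^2=1$, and $\sum_kk\vartheta(t-k)^2=t$. To *measure $O=n(g)-\text{const}$ with precision $d$* means to take $\Theta_k=\vartheta(O/d-k)$. Then $|O-kd|\le3d/2$ in the state $\sigma_k$, and the cost is at most
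$$
Cd^{-2}\int|\nabla g|^2\rho_\sigma+C\log\big(2+\sigma(|O|)/d\big).\tag{2.7}
$$

The next construction is a variant of localization in Fock space (see [7]). Let $0\le A\le1$ be a one-particle operator and $A'=(1-A^2)^{1/2}$. Let $\sigma_1$ be the quasi-free state with density matrix $\gamma_1$ and density $\rho_1$. Apply to $\sigma\otimes\sigma_1$ the second quantization of the unitary operator $\begin{pmatrix}A&A'\\-A'&A\end{pmatrix}$. Let $\sigma'$ and $\sigma''$ be the two marginals of the result.

**Lemma 2.2 (Replacement).** *We have*
$$
\gamma_{\sigma'}=A\gamma_\sigma A+A'\gamma_1A',\qquad\gamma_{\sigma''}=A'\gamma_\sigma A'+A\gamma_1A,\qquad S(\sigma')\ge S(\sigma)-S(\sigma'').
$$
*If $\gamma_1=0$, the $k$-particle density matrix of $\sigma'$ is that of $\sigma$ multiplied on both sides by $A^{\otimes k}$. If $A=(1-w)^{1/2}$ for a function $w$, the electron repulsion in $\sigma'$ is at most*
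$$
\sigma\Big(\sum_{i<k}\frac{(1-w(x_i))(1-w(x_k))}{|x_i-x_k|}\Big)+2D\big((1-w)\rho_\sigma,w\rho_1\big)+D(w\rho_1).
$$

*Proof.* The entropy bound is subadditivity. The other statements follow by expanding the transformed creation and annihilation operators in the product state. In the last one we have dropped the exchange terms, which are nonpositive because $|x|^{-1}$ is positive definite. $\square$

## 3. Thomas-Fermi theory and the atomic core

Let $P(t)=2^{5/2}(15\pi^2)^{-1}t_+^{5/2}$. The neutral TF atom has a radial density $\rho^{\rm TF}$ of mass $Z$, potential $\varphi^{\rm TF}=Z|x|^{-1}-\rho^{\rm TF}*|x|^{-1}$, and energy $E^{\rm TF}$. We recall from [9], [12] and [20, Section 2.2] that, uniformly in $Z$,
$$
\rho^{\rm TF}=P'(\varphi^{\rm TF}),\qquad|\partial^\alpha\varphi^{\rm TF}(x)|\le C_\alpha|x|^{-4-|\alpha|}.\tag{3.1}
$$
Sommerfeld's law says that $|x|^4\varphi^{\rm TF}(x)\to81\pi^2/8$ as $Z^{1/3}|x|\to\infty$. Equivalently, $2\pi|x|^2P''(\varphi^{\rm TF})\to9$. We fix $b_0$ such that
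$$
2\pi P''(\varphi^{\rm TF}(x))\ge(9-\tfrac18)|x|^{-2}\qquad\text{for }|x|\ge b_0Z^{-1/3}.\tag{3.2}
$$

We also need two results of Solovej and Spitzer [20, Theorem 1 and Section 5]. Let $E(Z)$ be the ground state energy of the neutral atom in $\mathbb R^3$. Then, uniformly for $\frac12\le\tau\le1$ and with spin included in the trace,
$$
\begin{aligned}
E(Z)&=E^{\rm TF}+\tfrac12Z^2+O(Z^{2-1/30}),\\
-\operatorname{Tr}\big[-\tfrac\tau2\Delta-\varphi^{\rm TF}\big]_-&=\tau^{-3/2}\big(E^{\rm TF}+D(\rho^{\rm TF})\big)+\tfrac1{2\tau}Z^2+O(Z^{2-1/30}).
\end{aligned}\tag{3.3}
$$
Here and below $t_\pm=\max\{\pm t,0\}$.

**Definition 3.1 (The core).** The *core Hamiltonian* is
$$
K_Z=\mathcal T-n(Z/|x|)+\sum_{i<k}|x_i-x_k|^{-1}
$$
on the whole Fock space over $L^2(B(a);\mathbb C^2)$, with Neumann boundary conditions. We write $\mathcal F=\mathcal F_{K_Z}$ and
$$
Q=\mathcal N-Z,\qquad X(f)=n(f)-Zf(0),\qquad u_\sigma=(\rho^{\rm TF}-\rho_\sigma)*|x|^{-1}.
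$$

The mean potential of $\sigma$ is thus $\varphi^{\rm TF}+u_\sigma$. Until Section 10 all states are states of the core, unless we say otherwise.

**Lemma 3.2 (Exterior Coulomb norm estimate).** *If $f\in\dot H^1(\mathbb R^3)$ is bounded and is harmonic in $B(2r)$, then*
$$
\Big|\int f(\rho_\sigma-\rho^{\rm TF})\Big|\le C\|\nabla f\|_2\Big(\int_{|x|>r}|\nabla u_\sigma|^2\Big)^{1/2}.
$$

*Proof.* Let $\eta$ be a cutoff on the scale $r$, equal to $1$ on $B(r)$ and supported in $B(2r)$. Then $4\pi$ times the integral equals
$$
\int u_\sigma\Delta(\eta f)-\int\nabla u_\sigma\cdot\nabla((1-\eta)f).
$$
Both integrands vanish in $B(r)$, and $\Delta(\eta f)=2\nabla\eta\cdot\nabla f+f\Delta\eta$. Now use (2.2). $\square$

The use of the Coulomb norm in this context goes back to Fefferman and Seco [4].

## 4. The semiclassical estimates

To get beyond the accuracy of ordinary coherent states we approximate the potential locally by affine functions, an idea taken from [20].

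**Lemma 4.1 (Semiclassical approximation).** *Let $r\le a/64$. Assume that $V$ is real, with $|\partial^\alpha V|\le C_V|x|^{-4-|\alpha|}$ for $|x|\ge r/2$ and $|\alpha|\le4$. Let $0\le\chi\le1$ vanish on $B(r)$, with $|\nabla\chi|\le C_V/r$. Then every density matrix $0\le\gamma\le1$ on $B(a)$ satisfies*
$$
\operatorname{Tr}\big[(-\tfrac12\Delta-V)\chi\gamma\chi\big]\ge-\int\chi^2P(V)-O(r^{-8/3})\Big(r^{-3}+\int\chi^2\rho_\gamma\Big).\tag{4.1}
$$
*Moreover, there is a density matrix $\gamma_1$ on $B(a)$, with trace $O(r^{-3})$, kinetic energy $O(r^{-7})$ and density $\rho_1$, such that*
$$
\operatorname{Tr}\big[(-\tfrac12\Delta-V)\chi\gamma_1\chi\big]\le-\int\chi^2P(V)+O(r^{-17/3}),\tag{4.2}
$$
$$
\int_{|x|>r}|x|^2\big(\rho_1-P'(V)\big)^2=O(r^{-17/3}).\tag{4.3}
$$
*The implied constants depend only on $C_V$ and $a$.*

*Proof.* Let $\ell$ be affine, $h=-\frac12\Delta-\ell$, and $\Pi=1(h<0)$. The spin-summed diagonals satisfy
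$$
\Pi(x,x)=P'(\ell(x))+O(|\nabla\ell|),\qquad h_-(x,x)=P(\ell(x))+O(|\nabla\ell|^{5/3}).\tag{4.4}
$$
To see this, recall that the local spectral measure of $h$ has the Laplace transform
$$
e^{-zh}(x,x)=2(2\pi z)^{-3/2}\exp\big(z\ell(x)+z^3|\nabla\ell|^2/24\big).
$$
Invert it along a line $\operatorname{Re}z=\eta$ with $\eta>0$ small. Omitting the cubic term gives $P'$ and $P$. The two errors are bounded by $C\int|z|^{-5/2-j}\min\{1,|\nabla\ell|^2|z|^3\}|dz|$ for $j=0,1$, which proves (4.4).

Put $s=r^{4/3}$. Let $\psi$ be a smooth radial function on the scale $s$, supported in $B(s)$, with $\int\psi^2=1$. Set $\psi_y=\psi(\cdot-y)$, $m=\int x_1^2\psi^2$, and
$$
\ell_y(x)=V(y)+\tfrac m2\Delta V(y)+\nabla V(y)\cdot(x-y).
$$
For $|x|\ge r$ and $|x-y|\le s$, Taylor's formula gives
$$
\ell_y(x)-V(x)=O(s^2|x|^{-6}),\qquad\int\psi_y(x)^2\big(\ell_y(x)-V(x)\big)dy=O(s^4|x|^{-8}).\tag{4.5}
$$
Let $h_y$ and $\Pi_y$ correspond to $\ell_y$. By (4.4) and (4.5),
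$$
\int\psi_y(x)^2\,[h_y]_-(x,x)\,dy=P(V(x))+O\big(s^4|x|^{-14}+|x|^{-25/3}\big).\tag{4.6}
$$
The integral of this error over $|x|>r$ is $O(r^{-17/3})$.

For (4.1), first separate a neighborhood of $|x|=a$ by the IMS formula. There the kinetic energy is nonnegative and $V$ is bounded. We may therefore suppose that $\chi$ has compact support in $B(a)$. By the IMS formula and (4.5), the left side of (4.1) equals $\int\operatorname{Tr}[h_y\psi_y\chi\gamma\chi\psi_y]dy$, up to $O(s^{-2})\int\chi^2\rho_\gamma$. Since $0\le\gamma\le1$, the integrand is at least $-\int\psi_y^2\chi^2[h_y]_-(x,x)dx$. Now use (4.6).

For the upper bound take
$$
\gamma_1=\int_{3r/4<|y|<a/2}\psi_y\Pi_y\psi_y\,dy.
$$
Then $\rho_1-P'(V)=O(s^2|x|^{-8}+|x|^{-5})$ for $|x|\ge r$, which gives (4.3). For real Lipschitz $f$ of compact support the IMS formula reads
$$
\operatorname{Tr}\big[(-\tfrac12\Delta-V)f\Pi_yf\big]=\int\Big(-f^2[h_y]_-(x,x)+\big(f^2(\ell_y-V)+\tfrac12|\nabla f|^2\big)\Pi_y(x,x)\Big)dx.
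$$
Take $f=\chi\psi_y$ and integrate over $y$. The gradient term contributes $O(s^{-2}r^{-3})$. By (4.4) and (4.5), the term containing $\ell_y-V$ contributes $O(s^4r^{-11}+s^2r^{-8})$. The restriction $|y|<a/2$ causes an error $O(1)$. With (4.6) this proves (4.2). Taking $f=\psi_y$ gives the bound on the kinetic energy. $\square$

## 5. Main estimate

From now on $\omega=6-\frac1{20}$.

**Theorem 5.1 (Main estimate).** *For all $Z$, all states $\sigma$ of the core, and $0<r\le a$,*
$$
\int_{|x|>r}|\nabla u_\sigma|^2\le C\big(\mathcal F(\sigma)+r^{-\omega}\big).\tag{5.1}
$$

For fixed $Z$ and $r$, let $\Lambda(r)$ be the best constant in (5.1). The theorem is a consequence of two lemmas.

**Lemma 5.2 (The region close to the nucleus).** *We have $\int_{\mathbb R^3}|\nabla u_\sigma|^2\le C(\mathcal F(\sigma)+Z^{\omega/3})$.*

**Lemma 5.3 (Iterative step).** *There are constants $C_0\ge1$ and $\kappa>1$ with the following property. For every $\Lambda_*$ there is $r_*>0$, independent of $Z$, such that $b_0Z^{-1/3}\le r\le r_*$ and $\Lambda(r)\le\Lambda_*$ imply*
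$$
\Lambda(\kappa r)\le(1+r^{1/20})^2\max\{\Lambda(r),C_0\}.
$$

*Proof of Theorem 5.1.* By Lemma 5.2, $\Lambda(r)\le C'$ for $r\le\kappa b_0Z^{-1/3}$. Take $\Lambda_*=2\max\{C',C_0\}$, and decrease $r_*$ until
$$
\prod_{n\ge0}\big(1+(\kappa^{-n}r_*)^{1/20}\big)^2\le2.
$$
Repeated use of Lemma 5.3 gives $\Lambda(r)\le\Lambda_*$ for all $r\le r_*$. The case $r_*<r\le a$ follows from the case $r=r_*$. $\square$

## 6. The region close to the nucleus: proof of Lemma 5.2

Write $\mathcal D=D(\rho_\sigma-\rho^{\rm TF})=(8\pi)^{-1}\|\nabla u_\sigma\|_2^2$ and $\epsilon=Z^{-1/2}/4$. By (2.3), (2.4) and the Cauchy-Schwarz inequality,
$$
\sigma(K_Z)-TS(\sigma)\ge\operatorname{Tr}\big[\big(-\tfrac{1-2\epsilon}2\Delta-\varphi^{\rm TF}\big)\gamma_\sigma\big]-D(\rho^{\rm TF})+\mathcal D-CZ^{1/2}\sigma(\mathcal N)-CZ^{3/4}.
$$
Separating a neighborhood of $|x|=a$ by the IMS formula costs $C\sigma(\mathcal N)$, after which (3.3) applies to the trace. Since $\sigma(\mathcal N)\le Z+C\mathcal D^{1/2}$, we get
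$$
\sigma(K_Z)-TS(\sigma)\ge E(Z)+\tfrac12\mathcal D-CZ^{2-1/30}.\tag{6.1}
$$

It remains to bound $F(K_Z)$ from above. The same computation for a neutral ground state in $\mathbb R^3$ shows that its density satisfies $D(\rho-\rho^{\rm TF})\le CZ^{2-1/30}$. By neutrality and Lemma 3.2, the expected number of its electrons outside $B(a/2)$ is at most $CZ^{1-1/60}$.

Apply Lemma 2.2 to this ground state, with $\gamma_1=0$, $w=0$ on $B(a/2)$, and $w=1$ outside $B(3a/4)$. The repulsion decreases, the kinetic energy increases by at most $CZ$, and the loss of nuclear attraction is at most $CZ^{2-1/60}$. Hence $F(K_Z)\le E(Z)+CZ^{2-1/60}$. Since $2-\frac1{60}=\omega/3$, the lemma follows from (6.1). $\square$

## 7. The correlation estimates

In this section and the next we assume $r\le a/32$ and $\Lambda(r)\le\Lambda_*$. The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\Lambda_*$ and $\kappa$. Those written $C$ do not.

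Put $\mathcal E=\mathcal F(\sigma)+r^{-\omega}$. For $f$ as in Lemma 3.2,
$$
\Big|\int f(\rho_\sigma-\rho^{\rm TF})\Big|\lesssim\|\nabla f\|_2\,\mathcal E^{1/2}.\tag{7.1}
$$
Taking $f=0$ on $B(2r)$ and $f=1$ for $3r\le|x|\le a$, we get
$$
N_r:=\int_{|x|>3r}\rho_\sigma\lesssim r^{-3}+\mathcal E^{1/2}\lesssim r^{\omega-3}\mathcal E.\tag{7.2}
$$
Since (7.1) holds for every state, it also controls correlations.

**Lemma 7.1 (Covariance estimate).** *Let $f$ be as in Lemma 3.2. Let $g\in\dot H^1$ be bounded and Lipschitz and vanish on $B(3r)$. Then*
$$
\begin{aligned}
|\operatorname{Cov}_\sigma(n(f),n(g))|&\lesssim\|\nabla f\|_2\,\mathcal E^{1/2}\big((\operatorname{Var}_\sigma n(g))^{1/2}+r\|\nabla g\|_\infty\big),\\
(\operatorname{Var}_\sigma n(g))^{1/2}&\lesssim\|\nabla g\|_2\,\mathcal E^{1/2}+r\|\nabla g\|_\infty.
\end{aligned}
$$

*Proof.* Measure $O=n(g)-\sigma(n(g))$ with precision $d=\sigma(O^2)^{1/2}+r\|\nabla g\|_\infty$. By (2.7) and (7.2), $\sum p_k\mathcal F(\sigma_k)\lesssim\mathcal E$. Also $\sum p_kk^2\le C$. Since $O=\sum kd\,\Theta_k^2$, the covariance equals
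$$
\sum_kp_k\,kd\int f(\rho_{\sigma_k}-\rho^{\rm TF}).
$$
The first bound follows from (7.1) and the Cauchy-Schwarz inequality. Taking $f=g$ gives the second. $\square$

Fix a radial cutoff $0\le\zeta\le1$ on the scale $r$, equal to $1$ on $B(3r)$ and supported in $B(4r)$. Let $0\le w\le1$ vanish on $B(8r)$, with $|\nabla w|\lesssim1/|x|$. The multipole expansion gives
$$
\frac{\zeta(x)w(y)}{|x-y|}=\sum_{\nu\ge1}f_\nu(x)g_\nu(y).\tag{7.3}
$$
Here $f_\nu$ is $\zeta$ times a homogeneous harmonic polynomial, $g_\nu$ vanishes on $B(8r)$, and
$$
|f_\nu|+r|\nabla f_\nu|\lesssim r^{-1}e^{-c\sqrt\nu},\qquad|g_\nu(y)|+|y||\nabla g_\nu(y)|\lesssim r/|y|.\tag{7.4}
$$

Let $w_r$ be radial, equal to $0$ on $B(8r)$ and to $1$ outside $B(16r)$, with $w_r^{1/2}$ and $(1-w_r)^{1/2}$ having Lipschitz constants at most $C/r$. Let $\sigma^-$ be the state $\sigma'$ of Lemma 2.2 for $w=w_r$ and $\gamma_1=0$.

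**Lemma 7.2 (Removing the outside).** *We have*
$$
\mathcal F(\sigma^-)+\operatorname{Tr}\big[-\Delta\,w_r^{1/2}\gamma_\sigma w_r^{1/2}\big]+\int_{|x|>16r}\rho_\sigma^{5/3}\lesssim r^{-7}+\mathcal F(\sigma).
$$

*Proof.* The repulsion decreases by at least the expectation of $\sum_{i,k}\zeta(x_i)w_r(x_k)|x_i-x_k|^{-1}$. By (7.3), the total potential energy therefore increases by at most $-\sum_\nu\sigma(X(f_\nu)n(g_\nu))$.

By (7.1), (7.4) and the radial symmetry of $\rho^{\rm TF}$,
$$
|\sigma(X(f_\nu))|\lesssim e^{-c\sqrt\nu}(r^{-4}+r^{-1/2}\mathcal E^{1/2}),\qquad|\sigma(n(g_\nu))|\lesssim r^{-3}+r^{1/2}\mathcal E^{1/2}.
$$
By Lemma 7.1 the covariance is $O(e^{-c\sqrt\nu}\mathcal E)$. So the potential energy increases by at most $O(r^{-7}+\mathcal F(\sigma))$.

The kinetic energy decreases by $\sigma''(\mathcal T)$, up to the IMS error $Cr^{-2}N_r$. By (2.4), $TS(\sigma'')\le\frac12\sigma''(\mathcal T)+C$. This bounds $\mathcal F(\sigma^-)+\frac12\sigma''(\mathcal T)$, and both terms are nonnegative. The bound on $\int\rho_\sigma^{5/3}$ follows from (2.4). $\square$

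We next show that after an inexpensive measurement the repulsion involving outer electrons may be replaced by its mean field value. Let $0\le\theta\le\pi/2$ be smooth, zero on $B(100r)$, and constant outside $B(\kappa r)$, with $|\partial^\alpha\theta|\lesssim_\alpha r^{-|\alpha|}$. Put
$$
w=1-\cos\theta,\qquad\mathcal R=\sum_{i<k}\frac{1-(1-w(x_i))(1-w(x_k))}{|x_i-x_k|}.
$$

**Lemma 7.3 (Decorrelation).** *For every state $\sigma$ there is a measurement of cost $O(r^{1/2})\mathcal E$ such that each outcome $\tau$ with $\mathcal F(\tau)\le r^{-6}$ satisfies*
$$
\tau(\mathcal R)\ge D(\rho_\tau)-D((1-w)\rho_\tau)-O(r^{-5.9}).\tag{7.5}
$$

*Proof.* The kernel of $\mathcal R$ is
$$
\frac{\sin\theta(x)\sin\theta(y)}{|x-y|}+k(x,y),\qquad k(x,y)=\frac{1-\cos(\theta(x)-\theta(y))}{|x-y|}.
$$
Suppose $\mathcal F(\tau)\le r^{-6}$. Then $N_r\lesssim r^{-3}$ and $\int_{|x|>16r}\rho_\tau^{5/3}\lesssim r^{-7}$.

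Apply (2.3) to the configuration in which each electron is kept independently with probability $\sin\theta(x_i)$. It shows that the first kernel contributes at least its mean field value minus $O(r^{-5})$.

For the second kernel let $s=r^{4/3}$. Let $k_s\le k$ be $k$ multiplied by a smooth cutoff in $(x-y)/s$ which vanishes near the diagonal and equals $1$ for $|x-y|\ge s$. Since $0\le k\lesssim|x-y|/r^2$, Young's inequality gives
$$
\iint(k-k_s)\rho_\tau\rho_\tau\lesssim r^{-2}s^{17/5}r^{-42/5}=r^{-88/15}\le r^{-5.9}.
$$
It remains to compare $\tau\big(\sum_{i,j}k_s(x_i,x_j)\big)$ with $\iint k_s\rho_\tau\rho_\tau$.

Let $\zeta_1$ be a cutoff equal to $1$ on $B(\kappa r)$ and supported in $B(2\kappa r)$. The kernel $k_s$ vanishes when both points lie outside $B(\kappa r)$. It is therefore the symmetrization of
$$
\frac{2\zeta(x)w(y)}{|x-y|}+(1-\zeta(y))\Big[(1-\zeta(x))(2-\zeta_1(x))\,k_s(x,y)\,\zeta_1(y)\Big].
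$$
Expand the first term by (7.3). Expand the bracket in a real Fourier series in $y$ on a cube of side $8\kappa r$, and multiply by a cutoff supported in the cube and equal to $1$ on $B(2\kappa r)$. The derivatives $\nabla_x\partial_y^\alpha$ of the bracket are $O(s^{-|\alpha|}(r+|x|)^{-2})$.

Order the Fourier modes by size and interlace the two series. We obtain
$$
\sum_{i,j}k_s(x_i,x_j)=\sum_{\nu\ge1}n(\tilde f_\nu)\,n(\tilde g_\nu).
$$
The functions $\tilde f_\nu,\tilde g_\nu$ are as in Lemma 7.1, $|\tilde g_\nu|\lesssim1$, and for every $m$
$$
\|\nabla\tilde f_\nu\|_2\lesssim_mr^{-1/2}(1+r\nu)^{-m},\qquad r\|\nabla\tilde g_\nu\|_\infty+r^{-1/2}\|\nabla\tilde g_\nu\|_2\lesssim\nu^{1/3}.
$$

Now measure all $n(\tilde g_\nu)$ with $\nu\le r^{-6/5}$, each with precision $r^{-1}$. By (2.7) and (7.2), the total cost is $\lesssim r^{-2}(1+N_r)\lesssim r^{1/2}\mathcal E$.

In an outcome $\tau$ the measured variables have standard deviation $O(r^{-1})$. If $\mathcal F(\tau)\le r^{-6}$, Lemma 7.1 bounds the sum of the corresponding covariances by
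$$
O(r^{-6/5}\,r^{-1/2}\,r^{-3}\,r^{-1})=O(r^{-5.7}).
$$
For $\nu>r^{-6/5}$ we use both parts of Lemma 7.1. These covariances sum to $O(1)$ if $m$ is large. $\square$

## 8. Proof of the iterative step Lemma 5.3

**The weight.** Let $\kappa\ge400$ and $0<t_0\le\frac12$; both are fixed below. Choose a smooth nondecreasing function $\chi_*$, equal to $0$ on $[0,100]$ and to $1$ on $[\kappa,\infty)$, such that
$$
y\chi_*'(y)\le3\chi_*(y)\quad(y\ge200),\qquad\chi_*+\chi_*'\le C\kappa^{-3}\quad\text{on }[100,200].
$$
Put $\chi=t_0\chi_*(|x|/r)$, $w=\chi^2$, and $\mathcal A=\{100r<|x|<\kappa r\}$. Then
$$
|\nabla\chi|^2\le9\chi^2|x|^{-2}1_{\mathcal A}+C\kappa^{-6}|x|^{-2}1_{\mathcal A},\qquad|x||\nabla\chi|\le Ct_0.\tag{8.1}
$$
Lemma 7.3 applies with $\theta=2\arcsin(\chi/\sqrt2)$.

We first consider a state $\sigma$ which satisfies $\mathcal F(\sigma)\le r^{-6}$ and (7.5). We drop the subscript $\sigma$ and put
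$$
U^2=\int_{|x|>r}|\nabla u|^2\lesssim r^{-6}.
$$

**The trial state.** Let $\xi$ be a mollification of $1_{\mathcal A}u$ on a scale $\lambda r\le r$. By (2.2), Rellich's theorem and scaling, $\lambda$ can be chosen depending only on $\kappa$ so that
$$
\|\xi-1_{\mathcal A}u\|_2\le\kappa^{-6}rU,\qquad|\partial^\alpha\xi|\lesssim r^{-1/2-|\alpha|}U\lesssim r^{-7/2-|\alpha|}.\tag{8.2}
$$
For small $r$ we have $|\xi|\le\varphi^{\rm TF}/2$, by (3.2).

Let $\gamma_1$ be the density matrix of Lemma 4.1 for $V=\varphi^{\rm TF}+\xi$, and form $\sigma'$ by Lemma 2.2 with $A=(1-w)^{1/2}$. The IMS error is $O(r^{-5})$. By Lemmas 4.1 and 7.2, $\sigma''(\mathcal T)\lesssim r^{-7}$, so $S(\sigma'')\lesssim r^{-21/5}$ by (2.4). The inequality $\mathcal F(\sigma')\ge0$ and (7.5) therefore give
$$
0\le\mathcal F(\sigma)+\mathcal L+D(w(\rho_1-\rho))+O(r^{-5.9}),\tag{8.3}
$$
where
$$
\mathcal L=\operatorname{Tr}\big[(-\tfrac12\Delta-\varphi^{\rm TF}-u)\chi(\gamma_1-\gamma)\chi\big].
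$$

**The linear term.** Use (4.1) with the potential $\varphi^{\rm TF}$, and (4.2) with $V$. We find
$$
\mathcal L\le\int w\big(P(\varphi^{\rm TF})-P(V)+(\xi-u)\rho_1+u\rho\big)+O(r^{-17/3}).
$$
By (4.3) and (2.2), replacing $\rho_1$ by $P'(V)$ costs $O(Ur^{-17/6})=O(r^{-35/6})$. Expanding in $\xi$ to second order costs $O(r^{-11/2})$, by (8.2). Thus
$$
\mathcal L\le\int wu(\rho-\rho^{\rm TF})+\int wP''(\varphi^{\rm TF})\big(\tfrac12\xi^2-u\xi\big)+O(r^{-5.9}).
$$
In the first integral we use $4\pi(\rho-\rho^{\rm TF})=\Delta u$ and integrate by parts. In the second we replace $\xi$ by $1_{\mathcal A}u$, using (8.2). This gives
$$
4\pi\mathcal L\le-\int|\nabla(\chi u)|^2+\int|\nabla\chi|^2u^2-2\pi\int_{\mathcal A}P''(\varphi^{\rm TF})\chi^2u^2+C\kappa^{-6}U^2+O(r^{-5.9}).
$$
Here the value of the Sommerfeld constant is decisive. By (8.1) and (3.2), the second and third terms add up to at most $\frac18\int\chi^2u^2|x|^{-2}+C\kappa^{-6}U^2$. Hardy's inequality now yields
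$$
4\pi\mathcal L\le-\tfrac12\int|\nabla(\chi u)|^2+C\kappa^{-6}U^2+O(r^{-5.9}).\tag{8.4}
$$

**The quadratic term.** By (8.1) and (2.2),
$$
\int\chi^2|\nabla u|^2\le C\int|\nabla(\chi u)|^2+C\kappa^{-6}U^2.\tag{8.5}
$$
Since $w\Delta u=\nabla\cdot(w\nabla u)-\nabla w\cdot\nabla u$, the same two inequalities give
$$
D(w(\rho-\rho^{\rm TF}))\le Ct_0^2\int\chi^2|\nabla u|^2.
$$
Also $|P'(V)-\rho^{\rm TF}|\le C|\xi||x|^{-2}$. Using (2.2), (4.3) and (8.2) for the remaining part of $\rho_1-\rho$, we arrive at
$$
D(w(\rho_1-\rho))\le Ct_0^2\int|\nabla(\chi u)|^2+C\kappa^{-6}U^2+O(r^{-17/3}).
$$
Fix $t_0$, independently of $\kappa$, so small that the first term is absorbed by (8.4). Then (8.3) and (8.5) give
$$
\int_{|x|>\kappa r}|\nabla u|^2\le C_1\big(\mathcal F(\sigma)+\kappa^{-6}U^2\big)+O(r^{-5.9}),\tag{8.6}
$$
with $C_1\ge1$ independent of $\kappa$ and $\Lambda_*$.

**Conclusion.** Put $C_0=2C_1$ and $\bar\Lambda=\max\{\Lambda(r),C_0\}$. Fix $\kappa$ so that $C_1\kappa^{\omega-6}\le\frac14$. Since $U^2\le\bar\Lambda(\mathcal F(\sigma)+r^{-\omega})$ and $5.9<\omega$, it follows from (8.6) that for small $r$
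$$
\int_{|x|>\kappa r}|\nabla u_\sigma|^2\le(1+r^{1/20})\bar\Lambda\big(\mathcal F(\sigma)+(\kappa r)^{-\omega}\big).\tag{8.7}
$$
If instead $\mathcal F(\sigma)>r^{-6}$, then $r^{-\omega}\le r^{1/20}\mathcal F(\sigma)$, and (8.7) holds by the definition of $\Lambda(r)$.

Finally let $\sigma$ be arbitrary and perform the measurement of Lemma 7.3. Every outcome satisfies (8.7), and the left side of (8.7) is convex in the density. For small $r$ the cost is at most $r^{1/20}(\mathcal F(\sigma)+(\kappa r)^{-\omega})$. Averaging over the outcomes proves the lemma. $\square$

## 9. The multipole estimates

By Theorem 5.1, the estimates (7.1), (7.2) and Lemma 7.2 now hold for all $r\le a/32$ with uniform constants. Let $0\le\eta_r\le1$ be a radial cutoff on the scale $r$, equal to $1$ on $B(2r)$ and supported in $B(3r)$. By (7.1),
$$
|\sigma(X(\eta_r))|\le C\big(r^{-3}+(r\mathcal F(\sigma))^{1/2}\big).\tag{9.1}
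$$

**Lemma 9.1 (Bounds on the core).** *The expectation $\sigma(Q^2+Q_-^{7/3})$, and the number and kinetic energy of the electrons in $|x|>a/32$, are at most $C(1+\mathcal F(\sigma))$.*

*Moreover, there is a rotation invariant state $\tau_Z$, supported in $B(a/2)$, with $\mathcal F(\tau_Z)\le C$ and with a definite particle number between $Z-C$ and $(Z-L)_+$.*

*Proof.* The local bounds follow from (7.2) and Lemma 7.2.

Suppose that $\sigma$ has a definite particle number. Then $Q^2\le C(1+\mathcal F(\sigma))$, by (7.1) with $f=1$ on $B(a)$. Since $Q\ge X(\eta_r)$, the choice $r=c(1+\mathcal F(\sigma))^{-1/7}$ in (9.1) gives $Q_-^{7/3}\le C(1+\mathcal F(\sigma))$. In a general state we measure $Q$. The cost is at most $C(1+\sigma(|Q|))$ and can be absorbed.

For bounded $Z$ let $\tau_Z$ be the vacuum. For large $Z$ apply Lemma 7.2 to the Gibbs state. By (7.1) and (3.2),
$$
\sigma^-(Q)\le-cr^{-3}+Cr^{(1-\omega)/2}\le-L-1
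$$
for a small fixed $r$. We also have $\mathcal F(\sigma^-)\le C$, and hence $\sigma^-(Q^2)\le C$. So some value of $Q$ in $[-C,-L]$ has probability at least $c$. Let $\tau_Z$ be the corresponding outcome. $\square$

Let $K$ be a Hamiltonian, shifted so that $\operatorname{Tr}e^{-\beta K}=1$. For $0<s,t\le\beta/2$ define the Schatten norms
$$
\|A\|_{s,t}=\|e^{-sK}Ae^{-tK}\|_{\beta/(s+t)}.
$$
By Hölder's inequality they are nonincreasing in $s$ and $t$ and are bounded by $\|A\|$.

**Lemma 9.2 (From states to imaginary time).** *Let $A$ be a symmetric form commuting with $\mathcal N$. If $|\sigma(A)|\le m(1+s\mathcal F_K(\sigma))$ for all states $\sigma$, then $\|A\|_{s,s}\le Cm$.*

*Proof.* By compressing to spectral subspaces of $K$ we may work with matrices. For real $|z|\le1/(sm)$, the hypothesis and the Gibbs principle give $\operatorname{Tr}e^{-\beta(K+zA)}\le e^{\beta/s}$. By the Trotter formula and Hölder's inequality, $\|e^{-2s(K+zA)}\|_{\beta/2s}\le e^2$ for all complex $|z|\le1/(sm)$. Cauchy's estimate gives
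$$
\Big\|\int_0^{2s}e^{-vK}Ae^{-(2s-v)K}dv\Big\|_{\beta/2s}\le e^2sm.
$$
In an eigenbasis of $K$, the matrix $2s\,e^{-sK}Ae^{-sK}$ is obtained from this integral by multiplying the entries by $x/\sinh x$, where $x=s(E_i-E_j)$. This function is the Fourier transform of a probability density. The multiplication is therefore an average of unitary conjugations and does not increase the norm (compare [6]). $\square$

For $0<\epsilon\le1$ put $K_Z^\epsilon=K_Z+\epsilon|Q|^{9/4}$, and let $\mathcal F^\epsilon$ be its excess free energy. Using $\tau_Z$ as a trial state we find
$$
0\le F(K_Z^\epsilon)-F(K_Z)\le C,\qquad\mathcal F(\sigma)+\epsilon\,\sigma(|Q|^{9/4})\le\mathcal F^\epsilon(\sigma)+C.\tag{9.2}
$$
Define
$$
\alpha=\frac12-\frac3{2\omega}.
$$
Then $\frac29<\alpha<\frac14$. The upper bound is the reason we needed $\omega<6$.

**Lemma 9.3 (Multipole estimate).** *Let $f\in C^1(\overline{B(a)})$ be harmonic in $B(a/2)$. For the Hamiltonian $K_Z^\epsilon$ we have, uniformly in $Z$,*
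$$
\|X(f)\|_{s,t}\le C_\epsilon\|f\|_{C^1}(st)^{-\alpha}.
$$

*Proof.* We may assume that $f$ is real, $\|f\|_{C^1}=1$, and $s\le t$. Write $K$ for $K_Z^\epsilon$. Decompose $X(f)=X_r+Y_r$, where
$$
X_r=n\big(\eta_r(f-f(0))\big),\qquad Y_r=f(0)Q+n(y_r),\qquad y_r=(1-\eta_r)(f-f(0)).
$$
By the mean value property, $\rho^{\rm TF}$ does not contribute to $X_r$. Hence (7.1) gives
$$
|\sigma(X_r)|\le Cr^{3/2}\big(\mathcal F(\sigma)+r^{-\omega}\big)^{1/2}.\tag{9.3}
$$
Moreover $|Y_r|\le|Q|+Cn(1-\eta_r)$, and $n(1-\eta_r)=Q-X(\eta_r)$. Take $r=c(1+\mathcal F(\sigma))^{-1/7}$. Then (9.1)–(9.3) give $|\sigma(X(f))|\le C_\epsilon(1+\mathcal F^\epsilon(\sigma))^{4/9}$. By Lemma 9.2,
$$
\|X(f)\|_{t,t}\le C_\epsilon t^{-4/9}.\tag{9.4}
$$

For unequal times take instead $r=cs^{1/\omega}$. Then (9.3) and Lemma 9.2 give $\|X_r\|_{s,s}\le Cs^{-\alpha}$.

Conjugating $\sigma$ by $e^{ivY_r}$ does not change its entropy. So for all real $v$,
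$$
\mathcal F^\epsilon(\sigma)+v\,\sigma(i[K,Y_r])+\tfrac12v^2\int|\nabla y_r|^2\rho_\sigma\ge0.
$$
The gradient of $y_r$ is bounded and vanishes on $B(2r)$. By (7.2), the integral is at most $C(s^{-1}+\mathcal F^\epsilon(\sigma))$. Taking $v=\pm1$ and using Lemma 9.2, we get $\|[K,Y_r]\|_{s,s}\le C/s$.

Keep $\tau=s+t$ fixed. The derivative of $e^{-vK}Y_re^{-(\tau-v)K}$ is $-e^{-vK}[K,Y_r]e^{-(\tau-v)K}$. Integrating from $s$ to $2s$ shows that, for $s\le\tau/4$,
$$
\|X(f)\|_{s,\tau-s}-\|X(f)\|_{2s,\tau-2s}\le2\|X_r\|_{s,s}+s\|[K,Y_r]\|_{s,s}\le Cs^{-\alpha}.
$$
We double $s$ until it exceeds $\tau/4$ and then use (9.4). The result is
$$
\|X(f)\|_{s,t}\le C_\epsilon(s^{-\alpha}+t^{-4/9}),
$$
which implies the claim. $\square$

## 10. Separating the cores from the valence region

We return to molecules. The Fock space of $\Omega$ is the tensor product of those of $\Omega_0$ and the balls $B(R_j,a)$. Let $K_j$ be $K_{Z_j}$ translated to $R_j$, with corresponding operators $Q_j$ and $X_j(f)$.

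Let $K_0$ be the kinetic energy plus the repulsion of the electrons in $\Omega_0$. Its one-particle form domain consists of the restrictions of functions in $H_0^1(\Omega)$. Such functions extend to $H^1_0(B(L))$ with a uniform bound, so the entropy bound in (2.4) holds on $\Omega_0$. Hence
$$
-C\le F(K_0)\le0,\qquad\sigma(\mathcal T+\mathcal N^2)\le C(1+\mathcal F_{K_0}(\sigma)).\tag{10.1}
$$
Lemma 9.2 gives $\|\mathcal N\|_{s,s}\le Cs^{-1/2}$. Factoring out $\mathcal N^{1/2}$ on each side of $n(g)$, we obtain for $K_0$
$$
\|n(g)\|_{s,t}\le C\|g\|_\infty(st)^{-1/4}.\tag{10.2}
$$

Put
$$
H_{\rm d}=\sum_{j=0}^MK_j,\qquad F_{\rm d}=\sum_{j=0}^MF(K_j),\qquad\mathcal F_{\rm d}=\mathcal F_{H_{\rm d}},\qquad G=\sum_{j=1}^M|Q_j|^{9/4}.
$$
By subadditivity of the entropy, $\mathcal F_{\rm d}(\sigma)$ dominates the sum of the excess free energies of the marginals of $\sigma$.

The form domain of $H_{\rm d}$ allows jumps across the spheres $|x-R_j|=a$. The Hamiltonian $H$ is the restriction of $H_{\rm d}+I$ to $N$-electron wave functions without jumps. Here $I$ is the Coulomb interaction between different regions, nuclei included.

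For $\delta\le a/8$ let $v_\delta(x)=|x|^{-1}\phi(|x|/\delta)$, where $\phi$ is smooth and nondecreasing, vanishes near $0$, and equals $1$ on $[1,\infty)$. Let $I_\delta$ be $I$ with $|x|^{-1}$ replaced by $v_\delta$. Only pairs of electrons are affected, so $I_{a/8}\le I_\delta\le I$.

To treat the valence state we add to $H$ an arbitrary self-adjoint operator $W$ on the Fock space of $\Omega_0$, commuting with $\mathcal N$ and with $\|W\|\le1$.

**Definition 10.1 (Separable functions).** A function of $(\mathbf Z,\mathfrak g,W)$ is *separable* if it is a uniform limit of finite sums of products $b_0(\mathfrak g,W)b_1(Z_1)\cdots b_M(Z_M)$ of bounded functions.

The separable functions form a uniformly closed algebra.

Let $\Sigma=\{a/2<|x|<2a\}$. For an operator $J$ on $L^2(\Sigma;\mathbb C^2)$, let $\mathcal J$ be the second quantization of the sum of its translates to the points $R_j$.

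**Lemma 10.2 (The expansion).** *Fix $\epsilon$, $\delta$, a real number $\mu$, and a self-adjoint $J$ of finite rank. Let $\mathcal V=\mu I_\delta+\mathcal J+W$. Then*
$$
\Xi=\frac{\operatorname{Tr}\big[\Pi\,e^{-\beta(H_{\rm d}+\epsilon G+\mathcal V)}\big]}{\operatorname{Tr}e^{-\beta(H_{\rm d}+\epsilon G)}}
$$
*is bounded uniformly in $(\mathbf Z,\mathfrak g,W)$ for $\Pi=1(\mathcal N\le N)$. For $\Pi=1(\mathcal N=N)$ it is separable.*

*Proof.* We first write $\mathcal V$ as a series of tensor products, in which the $j$-th core factor depends only on $Z_j$ and the valence factor depends only on $(\mathfrak g,W)$.

The kernel $|R_j-R_k+x-y|^{-1}$ is bounded and separately harmonic for $|x|,|y|<4a$. Its expansion in solid spherical harmonics converges geometrically for $|x|,|y|\le a$. This writes the interaction of two cores as a series of products $X_j(f)X_k(f')$, with coefficients depending on $\mathfrak g$.

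For the interaction of a core with the valence region, multiply $v_\delta(x-y)$ by a smooth compactly supported function of $y$ which vanishes on $B(3a/4)$ and equals $1$ for $a\le|y|\le2L$. Expand in a Fourier series in $y$. The coefficients are harmonic in $B(a/2)$ and decay rapidly in $C^1$. This gives a series of products $X_j(f)\,n(g)$.

Finally, $\mathcal J$ and $W$ are finite sums of tensor products of bounded operators. The fermionic signs contribute only parity operators.

Let $K$ be $H_{\rm d}+\epsilon G$, normalized factor by factor. The norms $\|\cdot\|_{s,t}$ are multiplicative on tensor products. By Lemma 9.3 and (10.2), the $\nu$-th term of our series has norm at most $c_\nu(st)^{-\alpha'}$, where $\alpha'=\alpha+\frac14<\frac12$. The numbers $c_\nu$ are summable and independent of $(\mathbf Z,\mathfrak g,W)$.

The operator $\mathcal V$ is bounded on the range of $\Pi$, so the Dyson expansion is valid:
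$$
\Xi=\operatorname{Tr}[\Pi e^{-\beta K}]+\sum_{n\ge1}\frac{(-1)^n\beta}n\int_{s_1+\dots+s_n=\beta}\operatorname{Tr}\big[\Pi\,\mathcal Ve^{-s_1K}\cdots\mathcal Ve^{-s_nK}\big]\,ds_1\cdots ds_{n-1}.
$$
Split each exponential into two halves. By Hölder's inequality the integrand is at most $A^n\prod s_i^{-2\alpha'}$, with $A$ independent of $(\mathbf Z,\mathfrak g,W)$. The integral of $\prod s_i^{-2\alpha'}$ is
$$
\beta^{n(1-2\alpha')-1}\,\frac{\Gamma(1-2\alpha')^n}{\Gamma(n(1-2\alpha'))},
$$
where $\Gamma$ is Euler's function. Hence the series converges uniformly, and $\Xi$ is bounded.

The same bounds allow us, with a uniformly small error, to keep finitely many $n$ and $\nu$ and to restrict to $s_i\ge s_*>0$.

We may then also restrict $\Pi$ to $\max_j|Q_j|\le m$. Indeed, by Lemma 9.1 and (9.2),
$$
\big\|1(\max_j|Q_j|>m)\,e^{-s_*K/2}\big\|_{2\beta/s_*}\le(C/m^2)^{s_*/2\beta}.
$$
What remains of $1(\mathcal N=N)$ is a finite sum of products of projections, because the valence region must contain $-q-\sum Q_j$ electrons.

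The integrands are analytic and uniformly bounded for $\operatorname{Re}s_i\ge s_*/2$. They are therefore uniformly Lipschitz, and the integrals may be replaced by Riemann sums. Each resulting trace is a product of $M+1$ traces, which are bounded by Hölder's inequality and depend on the variables as Definition 10.1 requires. $\square$

For a Hamiltonian $A$ write $\mathcal G_A(\sigma)=\sigma(A)-TS(\sigma)-F_{\rm d}$. Let $\mathcal G_A^N$ be its infimum over $N$-electron states.

**Lemma 10.3 (A priori bounds).** *For all $\delta\le a/8$ and all states with at most $N$ electrons,*
$$
\sigma(G)\le C(1+\mathcal F_{\rm d}(\sigma)),\qquad\mathcal G_{H_{\rm d}+I_\delta}(\sigma)\ge\tfrac12\mathcal F_{\rm d}(\sigma)-C.\tag{10.3}
$$
*Moreover $|\mathcal G_{H+W}^N|\le C$.*

*Proof.* Since $\sum Q_j\le L$, we have $|Q_j|\le L+\sum_k(Q_k)_-$. The first bound follows from Lemma 9.1.

By Lemma 10.2 and the Gibbs principle,
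$$
\mathcal F_{\rm d}(\sigma)+\sigma(G)+\mu\,\sigma(I_{a/8})\ge-C_\mu.
$$
For large fixed $\mu$ this gives $\sigma(I_{a/8})\ge-\frac12\mathcal F_{\rm d}(\sigma)-C$. The second bound follows, and with it the lower bound on $\mathcal G^N_{H+W}$.

For the upper bound take the product of the states $\tau_{Z_j}$. The number of missing electrons lies between $0$ and $C$. Put them in a Slater determinant supported in $2a<|x-R_1|<3a$. By Newton's theorem the expectation of $I$ is bounded. $\square$

We still have to account for the absence of jumps. We shall imitate this constraint by an operator $J$ of finite rank.

Let $\mathcal H$ be the space of functions on $\Sigma$ which are $H^1$ on each side of the sphere $|x|=a$. Gradients in $\mathcal H$ are taken piecewise. Fix $\chi\in C_0^\infty(\Sigma)$ with $0\le\chi\le1$ and $\chi=1$ near that sphere, and put
$$
A_\lambda=1-\chi\,\frac{-\Delta}{\lambda-\Delta}\,\chi,
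$$
with the Laplacian of $\mathbb R^3$. Then $0\le A_\lambda\le1$, and $A_\lambda$ maps $\mathcal H$ into $H^1(\Sigma)$. The embedding $\mathcal H\subset L^2$ is compact, so
$$
\Big\|\frac{-\Delta}{\lambda-\Delta}\chi u\Big\|_2\le o(1)\|u\|_{\mathcal H}\qquad(\lambda\to\infty).\tag{10.4}
$$

**Lemma 10.4 (Penalizing the jumps).** *For each $\epsilon>0$ and all sufficiently large $\lambda$ there is a finite rank operator $J\ge0$ on $L^2(\Sigma;\mathbb C^2)$ such that*
$$
\langle u,Ju\rangle\le\epsilon\|u\|_{\mathcal H}^2\qquad(u\in H^1(\Sigma)),\tag{10.5}
$$
$$
\tfrac12\|\nabla A_\lambda u\|_2^2\le\tfrac12\|\nabla u\|_2^2+\langle u,Ju\rangle+\epsilon\|u\|_{\mathcal H}^2\qquad(u\in\mathcal H).\tag{10.6}
$$

*Proof.* Let $\mathfrak a(u)=\frac12\|\nabla A_\lambda u\|_2^2-\frac12\|\nabla u\|_2^2$. On $\mathcal H$ the operator $A_\lambda-(1-\chi^2)$ is compact. So $\mathfrak a$ is the sum of a nonpositive form and a compact form, and is weakly upper semicontinuous.

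For $u\in H^1(\Sigma)$ put $e=-\Delta(\lambda-\Delta)^{-1}\chi u$. Integration by parts gives
$$
2\mathfrak a(u)\le-2\operatorname{Re}\langle\nabla(\chi u),\nabla e\rangle+\|\nabla e\|_2^2+C\|e\|_2\|u\|_{\mathcal H}.
$$
The first two terms have a nonpositive sum, as one sees in Fourier space. By (10.4), $\mathfrak a(u)\le\frac\epsilon4\|u\|^2_{\mathcal H}$ on $H^1(\Sigma)$ for large $\lambda$.

Let $e_1,e_2,\dots$ be an orthonormal basis of the orthogonal complement of $H^1(\Sigma)$ in $\mathcal H$. For some $m$ we have
$$
\mathfrak a(u)\le\tfrac\epsilon2\|u\|^2_{\mathcal H}+m\sum_{k\le m}|\langle e_k,u\rangle_{\mathcal H}|^2\qquad(u\in\mathcal H).
$$
Otherwise there are unit vectors $u_m$ violating this inequality. A weak limit $u$ of them would lie in $H^1(\Sigma)$ and satisfy $\mathfrak a(u)\ge\epsilon/2$, which is impossible.

Functionals of the form $\langle b,\cdot\rangle_{L^2}$ are dense in the dual of $\mathcal H$. Approximate $\langle e_k,\cdot\rangle_{\mathcal H}$ closely enough by $\langle b_k,\cdot\rangle_{L^2}$ and take $J=m\sum_{k\le m}|b_k\rangle\langle b_k|$. $\square$

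**Theorem 10.5 (Approximating the molecule).** *For each $0<\epsilon\le\frac12$ there are $\delta$ and a finite rank operator $J$, independent of $(\mathbf Z,\mathfrak g,W)$, such that $H'=H_{\rm d}+\epsilon G+I_\delta+\mathcal J$ satisfies*
$$
|\mathcal G^N_{H+W}-\mathcal G^N_{H'+W}|\le C\epsilon.
$$

*Proof.* We shall choose an integer $m$, then $\delta$, then $\lambda$, and finally $J$ by Lemma 10.4. The constants $C$ do not depend on these choices.

Let $\Omega_1=\Omega\setminus\bigcup B(R_j,a/32)$. By Lemma 9.1 and (10.1), a bound on $\mathcal F_{\rm d}$ gives a bound on the number and kinetic energy of the electrons in $\Omega_1$.

By Lemma 10.3, the Gibbs state of $H+W$ has $\mathcal F_{\rm d}\le C$. Using it as a trial state, with (10.3) and (10.5), gives
$$
\mathcal G^N_{H'+W}\le\mathcal G^N_{H+W}+C\epsilon\le C.
$$
For the opposite inequality we modify the Gibbs state of $H'+W$ in three steps.

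We shall twice use the following consequence of Lemma 2.1. Suppose that $\mathcal G(\sigma)\le C$, that a measurement with two outcomes has cost at most $\epsilon$, and that one outcome has probability at least $1-\epsilon$. Since $\mathcal G\ge-C$ on the other outcome, by (10.3), the likely outcome has $\mathcal G\le\mathcal G(\sigma)+C\epsilon$.

*Step 1: bounding the number of outer electrons.* Let $g\ge0$ be a cutoff supported in $\Omega_1$ and equal to $1$ outside the balls $B(R_j,a/16)$. Then $n(g)$ commutes with $\mathcal J$ and $W$. Use a smooth partition of unity in $n(g)/m$ with two members, the first of which equals $1$ for $n(g)\le m/2$ and vanishes for $n(g)\ge m$.

For $m$ large, depending only on $\epsilon$, this produces a state $\sigma$ with at most $m$ electrons outside the balls $B(R_j,a/16)$ and with
$$
\mathcal G_{H'+W}(\sigma)\le\mathcal G^N_{H'+W}+C\epsilon.
$$
By (10.3), $\mathcal F_{\rm d}(\sigma)+\sigma(\mathcal J)\le C$.

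*Step 2: removing the jumps.* Let $\mathcal S$ be the union of the shells $R_j+\Sigma$. Let $A$ act as $A_\lambda$ on each shell and as the identity elsewhere. Form $\sigma'$ by Lemma 2.2 with $\gamma_1=0$. The wave functions of $\sigma'$ have no jumps, and (10.6) gives
$$
\sigma'(\mathcal T)\le\sigma(\mathcal T+\mathcal J)+C\epsilon.\tag{10.7}
$$
The same bound holds for the kinetic energy in $\Omega_1$, which is therefore at most $C$.

In what follows $o(1)$ refers to $\lambda\to\infty$ with $m$ and $\delta$ fixed. It is uniform in everything else.

By (10.4), $\operatorname{Tr}[(1-A)\gamma_\sigma]=o(1)$. The $N$-electron part of $\sigma'$ is $A^{\otimes N}\sigma A^{\otimes N}$, and $1-A^{\otimes N}\le d\Gamma(1-A)$. Hence
$$
\operatorname{Tr}|\sigma'-\sigma|=o(1).\tag{10.8}
$$

The bound on the number and kinetic energy in $\mathcal S$ shows that the $k$-th eigenvalue of $1_{\mathcal S}\gamma_\sigma1_{\mathcal S}$ is at most $Ck^{-5/3}$. So the $k$-th eigenvalue of $\gamma_{\sigma''}$ is at most $\min\{Ck^{-5/3},o(1)\}$. The entropy of $\sigma''$ is at most that of the quasi-free state with the same density matrix, which is therefore $o(1)$. Thus
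$$
S(\sigma')\ge S(\sigma)-o(1).\tag{10.9}
$$

*Step 3: the potential energy.* The terms involving no electron in $\mathcal S$ are the same in $H$ and $H'$, and have the same expectation in $\sigma$ and $\sigma'$. Use (7.3) around each nucleus, with $r=a/32$ and $w=w_r$. The remaining terms of $H$ are then
$$
\sum_{j,\nu}X_j(f_\nu)\,n(g_{j\nu})+\sum_{i<k}\frac{b(x_i,x_k)}{|x_i-x_k|},\qquad g_{j\nu}=1_{\mathcal S}\,g_\nu(\cdot-R_j).\tag{10.10}
$$
Here $0\le b\le1$. The function $b$ vanishes unless one point is in $\mathcal S$ and both are outside the balls $B(R_j,a/16)$.

Consider the second sum. Its counterpart in $H'$ is at least $\sum bv_\delta$. This quantity is bounded in terms of $m$ and $\delta$ in both states, so by (10.8) its expectation changes by $o(1)$. Moreover $|x|^{-1}-v_\delta\le\delta|x|^{-2}$. By Hardy's inequality, restoring the full kernel in $\sigma'$ costs at most $Cm\delta$. We choose $\delta\le\epsilon/m$.

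The first sum in (10.10) is not uniformly bounded and needs a separate argument. The expectation of its $(j,\nu)$-th term changes by $\sigma(X_j(f_\nu)O)$, where
$$
O=d\Gamma(Ag_{j\nu}A-g_{j\nu}).
$$
The operator $O$ acts on the Fock space of $\mathcal S$, and $|O|\le Cm$ in the state $\sigma$. The functions $g_\nu$ are uniformly bounded and Lipschitz, so (10.4) gives
$$
\sigma(O^2)\le m\operatorname{Tr}\big[(Ag_{j\nu}A-g_{j\nu})^2\gamma_\sigma\big]=o(1).
$$

Let $\Pi$ be a spectral projection of $O$ and $p=\sigma(\Pi)$. Conditioning on $\Pi$ and on $1-\Pi$ writes the restriction of $\sigma$ to $B(R_j,a/2)$ as $p\tau_1+(1-p)\tau_2$. For $r=a/32$, the map $\tau\mapsto\tau^-$ of Lemma 7.2 is affine, depends only on this restriction, and preserves the expectation of $X_j(f_\nu)$. By Lemma 7.2 and (2.6),
$$
p\,\mathcal F(\tau_1^-)+(1-p)\mathcal F(\tau_2^-)\le C.
$$
Applying (7.1) to $\tau_1^-$, we obtain $|\sigma(X_j(f_\nu)\Pi)|\le Ce^{-c\sqrt\nu}p^{1/2}$. Integrating over the level sets of $O$ gives
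$$
|\sigma(X_j(f_\nu)O)|\le Ce^{-c\sqrt\nu}\int_0^{Cm}\sigma\big(1(|O|>t)\big)^{1/2}dt=e^{-c\sqrt\nu}\,o(1).
$$

Together with (10.7)–(10.9) and $G\ge0$, these estimates show that
$$
\mathcal G_{H+W}(\sigma')\le\mathcal G_{H'+W}(\sigma)+C\epsilon
$$
for large $\lambda$. Here $H$ acts by the same formula in each particle number sector. Finally we measure whether $\sigma'$ has $N$ electrons. By (10.8) it does with probability $1-o(1)$. This outcome is the required trial state. $\square$

## 11. Proving the main results Theorems 1.3 and 1.4

*Proof of Theorem 1.3.* Let $F_{\rm b}(\mathbf Z,\mathfrak g,W)$ be defined as $F_{\rm b}$, with $H+W$ in place of $H$. Then
$$
F_{\rm b}(\mathbf Z,\mathfrak g,W)=\mathcal G^N_{H+W}+F(K_0)+\sum_{j=1}^M\big(F(K_{Z_j})-F_{\rm at}(Z_j)\big).\tag{11.1}
$$
All terms are bounded, by (10.1) and Lemma 10.3. For the last sum we apply that lemma to a single neutral atom in $B(3)$. This proves the first assertion.

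With $H'$ from Theorem 10.5 and $\Xi$ from Lemma 10.2,
$$
\mathcal G^N_{H'+W}=-T\log\Xi+\sum_{j=1}^M\big(F(K^\epsilon_{Z_j})-F(K_{Z_j})\big).
$$
The left side and the last sum are bounded, so $\Xi$ takes values in a compact subset of $(0,\infty)$. There the logarithm is a uniform limit of polynomials. Hence $\mathcal G^N_{H'+W}$ is separable. Letting $\epsilon\to0$ in Theorem 10.5 and using (11.1), we conclude that $F_{\rm b}(\mathbf Z,\mathfrak g,W)$ is separable.

Given $0<\eta\le1$, approximate this function within $\eta/3$ by a finite sum of products. Only finitely many bounded functions of a single atomic number occur in the sum. Partition $\mathbb N$ into finitely many classes on which each of them has sufficiently small oscillation. If $Z_j$ and $Z_j'$ are in the same class for all $j$, then
$$
|F_{\rm b}(\mathbf Z,\mathfrak g,W)-F_{\rm b}(\mathbf Z',\mathfrak g,W)|\le\eta\qquad\text{for all }\mathfrak g,W.\tag{11.2}
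$$
The case $W=0$ is the statement about binding free energies.

The function $t\mapsto F_{\rm b}(\mathbf Z,\mathfrak g,tW)$ has derivative $\operatorname{Tr}[\Gamma(\mathbf Z,\mathfrak g)W]$ at $0$. Its second derivative is bounded by $\beta$ in absolute value. Using (11.2) at $t=0$ and $t=\eta^{1/2}$, we get
$$
\big|\operatorname{Tr}\big[(\Gamma(\mathbf Z,\mathfrak g)-\Gamma(\mathbf Z',\mathfrak g))W\big]\big|\le(2+\beta)\eta^{1/2}.
$$
Both valence states commute with $\mathcal N$, so we may take $W$ to be the sign of their difference. The theorem follows by choosing $\eta$ small. $\square$

*Proof of Theorem 1.4.* List the partitions given by Theorem 1.3 for all $L$ and $M$ and all rational $a$ and $\varepsilon$. Let $\mathcal P_n$ be a common finite refinement of the first $n$ of them and of $\mathcal P_{n-1}$, in which $\{n\}$ is a class.

For $Z\ne Z'$ put $d(Z,Z')=2^{-n}$, where $\mathcal P_n$ is the first partition separating them. This is a totally bounded metric on $\mathbb N$. Its completion $\mathbb A$ is compact, and the points of $\mathbb N$ are isolated in it.

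For rational $a$, Theorem 1.3 says that $F_{\rm b}$ and $\Gamma$ are uniformly continuous for this metric. They therefore extend continuously. A geometry with core radius $a$ is also a geometry for any smaller rational radius, and its valence state is a partial trace of the one for the smaller radius. This gives the result for all $a$. $\square$
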